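\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[a4paper,margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Sb}{\mathbb S}
\newcommand{\E}{\mathbb E}
\newcommand{\Pb}{\mathbb P}
\newcommand{\A}{\mathbf A}
\newcommand{\X}{\mathbf X}
\newcommand{\V}{\mathbf V}
\newcommand{\un}{\mathbf 1}
\newcommand{\di}{\,\mathrm d}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Proj}{\mathrm P(\R^d)}
\newcommand{\Hol}{\mathcal C^{0,\beta}}

\newenvironment{miniabstract}
{\begin{center}\begin{minipage}{0.8\linewidth}}
{\end{minipage}\end{center}\medskip}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
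\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[A coupling proof of the renewal theorem with remainder]
{A coupling proof of the renewal theorem with remainder for linear random walks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\rho$ be a strongly irreducible and proximal probability measure on $\SL_d(\R)$ with an exponential moment, and let $G$ be the Green operator of the walk it drives on $\R^d\setminus\{0\}$. Guivarc'h and Le Page found the main term of $Gf(x)$ as $x\to0$. For H\"older $f$, Boyer bounded the remainder by a negative power of $|\ln\|x\||$ and gave its modulus of continuity, also on the product of $\R^d$ with a finite set.

We give a short proof of Boyer's theorem that uses no Fourier analysis. The pigeonhole principle couples two copies of the walk so that they differ by a small centered dilation, and a maximum principle turns this coupling into the rate. Boyer's polynomial resolvent bound follows as a by-product. We also correct two points of the original statement, both of which concern a nontrivial finite factor.
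\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Main results}

Let $d\geqslant2$, let $g_1,g_2,\dots$ be independent random matrices with a common law $\rho$ on $\SL_d(\R)$, and put $S_n=g_n\cdots g_1$. Throughout, we assume that $\E\|g_1\|^\varepsilon<\infty$ for some $\varepsilon>0$, and that the group $\Gamma_\rho$ generated by the support of $\rho$ is \emph{strongly irreducible} (no finite union of proper nonzero subspaces is invariant) and \emph{proximal} (some element has a simple eigenvalue of strictly largest modulus). The walk $S_nx$ then goes to infinity at an exponential speed $\lambda_\rho>0$.

We also fix a finite $\Gamma_\rho$-set $\A$, possibly a single point, on which the walk is irreducible and aperiodic. For a function $f$ on $\R^d\times\A$, set
\[
Pf(x,a)=\E f(g_1x,g_1a),\qquad Gf=\sum_{n\geqslant0}P^nf .
\]
The renewal theorem describes $Gf(x,a)$ as $x\to0$. To write its main term, let $\Gamma_\rho$ act on $\X=\Sb^{d-1}\times\A$ by $g\cdot(x,a)=(\overline{gx},ga)$, where $\bar x=x/\|x\|$. For $\xi\in\X$, let $\nu_\xi$ be the Ces\`aro limit of the laws of $S_n\cdot\xi$ (see Lemma~\ref{lem:cesaro}), and put
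\begin{equation}\label{eq:Pi}
\Pi_0f(x,a)=\int_{\|x\|}^{\infty}\int_\X f(ry,a')\di\nu_{(\bar x,a)}(y,a')\,\frac{\mathrm dr}{r}.
\end{equation}

When $\A$ is a point, Guivarc'h and Le Page~\cite{GL16}, building on Kesten~\cite{Kes74}, showed that $Gf-\lambda_\rho^{-1}\Pi_0f$ tends to $0$ at the origin if $f$ is continuous and decays polynomially at $0$ and at infinity. A renewal theorem for the norm without irreducibility, also without a rate, appears in~\cite{BM26}. Rates were obtained for similarities by Buraczewski, Damek and Przebinda~\cite{BDP15}, and in the present setting by Boyer~\cite{Boy16}. For Zariski dense measures on split semisimple groups and smoother test functions, Li~\cite{Li22} later used sum-product estimates to get a remainder that is exponentially small in $|\ln\|x\||$.

Our purpose is to give a short proof of Boyer's main theorem. It involves the quantity
\[
\omega_0(x,y)=\frac{\sqrt{\big|\ln\|x\|-\ln\|y\|\big|^2+\|\bar x-\bar y\|^2}}{(1+|\ln\|x\||)(1+|\ln\|y\||)} .
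\]

\begin{theorem}\label{thm:main}
For every $\gamma\in(0,1]$ there are $C,\alpha>0$ with the following property. Let $f$ be a continuous function on $\R^d\times\A$ that tends to $0$ at infinity, with $\sum_{a\in\A}f(0,a)=0$ and
\[
\|f\|_\gamma:=\sup_{x\neq y,\ a\in\A}(1+\|x\|)^\gamma(1+\|y\|)^\gamma\frac{|f(x,a)-f(y,a)|}{\|x-y\|^\gamma}<\infty .
\]
Put $R=(G-\lambda_\rho^{-1}\Pi_0)f$ and $q(a)=\sum_{n\geqslant0}P^nf(0,a)$. Then, for all $a\in\A$,
\begin{equation}\label{eq:limit}
\lim_{x\to0}R(x,a)=q(a),
\end{equation}
and, whenever $0<\|x\|\leqslant\|y\|$,
\begin{equation}\label{eq:modulus}
\left|R(x,a)-R(y,a)-q(a)\un_{\{\|x\|<1/e,\ \|y\|>e\}}\right|\leqslant C\,\omega_0(x,y)^\alpha\,\|f\|_\gamma .
\end{equation}
\end{theorem}

\begin{remark}\label{rem:corrections}
When $\A$ is a point, this is the statement of~\cite[Theorem~1.3]{Boy16}. For general $\A$ it differs from the printed statement in two places, and Appendix~\ref{app} shows that both changes are necessary.

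First, \cite{Boy16} omits the term in $q$ from~\eqref{eq:modulus}. This term vanishes if $f(0,\cdot)=0$, and for every other $f$ the inequality without it is false.

Second, the introduction of~\cite{Boy16} writes $\nu_\xi$ as a product measure, although Theorem~4.1 there uses the operator~\eqref{eq:Pi}. For each pair $(\rho,\A)$, either the two definitions of $\Pi_0$ agree, or~\eqref{eq:limit} is false for the product one.
\end{remark}

The proof in~\cite{Boy16} goes through the operators
\[
P(i\theta)h(x,a)=\E\left[\|g_1x\|^{-i\theta}\,h(g_1\cdot(x,a))\right],\qquad (x,a)\in\X,\ \theta\in\R .
\]
It establishes the next theorem by combining Dolgopyat's method~\cite{Dol98} with a Diophantine property of spectral radii and lower bounds for the stationary measure. It then concludes by analytic continuation, Fourier inversion and a Tauberian remainder theorem. We need none of these steps, but our argument also recovers the bound.

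\begin{theorem}\label{thm:resolvent}
For every small enough $\beta>0$ and every $\theta_0>0$, there are $C,L$ such that $\|(I-P(i\theta))^{-1}\|_{\Hol(\X)}\leqslant C|\theta|^L$ whenever $|\theta|\geqslant\theta_0$.
\end{theorem}

Here is the idea. After $2n$ steps, the logarithm of the norm typically lies in an interval of length $O(n)$. By the pigeonhole principle, two copies of the walk have norms in a ratio $1+O(1/n)$ with probability at least of order $n^{-2}$. If they share their last $n$ matrices, their directions almost coincide, while their norms are rarely very close. So the copies can be coupled to differ by a centered dilation which is small, but only polynomially small. This forces $P^ju$ to vary slowly along rays for large $j$ (Section~\ref{sec:coupling}). Integrating the equation $Gf-PGf=f$ then gives the value of $Gf$ near the origin (Section~\ref{sec:renewal}).

The scheme of proving translation invariance first and then finding the constant from the renewal equation is Feller's~\cite[Chapter~XI]{Fel71}; see \cite{Kes74,Men13} for its qualitative use with matrices. The coupling is a variant of Mineka's~\cite{Min73}, which Lindvall and Rogers~\cite{LR96} applied to renewal on the line. The comparison of a modulus of continuity with a one-dimensional barrier is borrowed from parabolic equations, as in~\cite{AC09}. A covering argument, and the search for shifts that are neither too large nor too small, occur in another form in~\cite{Boy16}. The results we quote are Theorems~\ref{thm:classical} and~\ref{thm:ITM}, which are classical and are also inputs of~\cite{Boy16}.

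\subsection{Proofs}

\begin{miniabstract}
We derive both theorems from Propositions~\ref{prop:flat}, \ref{prop:holder} and~\ref{prop:rate}. The notation is that of paragraph~\ref{sec:notation}.
\end{miniabstract}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Since $\|x-y\|\leqslant(1+\|x\|)(1+\|y\|)$, the norm $\|f\|_\gamma$ is nondecreasing in $\gamma$. So we may take $\gamma$ small, $f$ real and $\|f\|_\gamma\leqslant1$. Propositions~\ref{prop:holder} and~\ref{prop:rate} give $\kappa>0$ such that
\[
|R|_\kappa\ll1\qquad\text{and}\qquad|R(\xi,t)-\un_{t<0}\,q(\xi)|\ll(1+|t|)^{-\kappa}.
\]
The second estimate contains~\eqref{eq:limit}. Let $t\leqslant s$ be the heights of $v=(x,a)$ and $w=(y,a)$, let $m=\min(|t|,|s|)$, and let $I$ be the left side of~\eqref{eq:modulus}. Then
\[
I\ll D(v,w)^\kappa\qquad\text{and}\qquad I\ll(1+m)^{-\kappa}.
\]
Indeed, if $t<-1$ and $s>1$, then $D(v,w)=1$ and both bounds come from the second estimate. Otherwise the first bound is the H\"older continuity of $R$, and the second holds because either $m\leqslant1$ or $t$ and $s$ have the same sign.

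Let $\Delta$ be the numerator of $\omega_0(x,y)$. The denominator is at most $(1+m)^2(1+\Delta)$, and $D(v,w)\leqslant\min(1,2\Delta)\leqslant3\Delta/(1+\Delta)$. Hence
\[
I^3\ll\left(\frac{D(v,w)}{(1+m)^2}\right)^\kappa\ll\omega_0(x,y)^\kappa.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:resolvent}]
Here constants may depend on $\theta_0$. Write $Q=P(i\theta)$ and let $|h|_\beta\leqslant1$. The function $u(\xi,t)=e^{-i\theta t}h(\xi)$ satisfies $[u]_\beta\ll|\theta|$ and $P^ju(\xi,t)=e^{-i\theta t}Q^jh(\xi)$. Proposition~\ref{prop:flat} with $s=\pi/\theta$ gives $\|Q^{T_n}h\|_\infty\ll|\theta|n^{-\beta}$. Lemma~\ref{lem:DF} gives $\|Q^j\|\ll|\theta|$ for all $j$ and, applied to $Q^{T_n}h$, it gives $\|Q^{2T_n}\|\ll\theta^2n^{-\beta}$. So $\|Q^{2T_n}\|\leqslant1/2$ for some $n\ll|\theta|^{2/\beta}$. Thus $\sum_j\|Q^j\|\ll T_n|\theta|$, which is polynomial in $|\theta|$.
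\end{proof}

\subsection{Notations and conventions}\label{sec:notation}

The exponent $\gamma>0$ is small enough in terms of $\rho$, and $\beta=\gamma/2$. Constants implied by $\ll$, $\asymp$ and $O(\cdot)$ depend only on $\rho$, $\A$ and $\gamma$. The uniform probability on $\A$ is $\nu_\A$.

The norm on $\R^d$ is Euclidean. For $g\in\SL_d(\R)$ and nonzero vectors $x,y$, put
\[
\ell(g)=\|g\|\|g^{-1}\|\leqslant\|g\|^d,\qquad\sigma(g,x)=\ln\frac{\|gx\|}{\|x\|},\qquad\delta(x,y)=\|\bar x\wedge\bar y\| .
\]
Then $|\sigma(g,x)|\leqslant\ln\ell(g)$. The number $\delta(x,y)$ is the distance from $\bar x$ to the line $\R y$, and it defines a metric on the projective space $\Proj$. We apply $\sigma$ and $\delta$ to pairs $(x,a)$ by ignoring~$a$.

We identify $\V=(\R^d\setminus\{0\})\times\A$ with $\X\times\R$, writing $v=(x,a)$ as $(\xi,t)$ with $\xi=(\bar x,a)$ and with \emph{height} $t=\ln\|x\|$. Thus $gv=(g\cdot\xi,t+\sigma(g,\xi))$, and this action commutes with the dilations $e^sv=(\xi,t+s)$. Functions on $\A$ or $\X$ are also viewed as functions on $\V$. We use the dilation invariant distance
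\[
D((x,a),(y,a'))=\min\left(1,\ \big|\ln\|x\|-\ln\|y\|\big|+\|\bar x-\bar y\|+\un_{a\neq a'}\right)
\]
on $\V$, and its restriction to $\X=\X\times\{0\}$. By elementary geometry,
\begin{gather}
D((x,a),(y,a))\asymp\min\left(1,\|x-y\|/\|x\|\right),\label{eq:D}\\
\text{on }\X,\quad\delta\leqslant D,\quad\text{and}\quad D\leqslant2\delta\ \text{ whenever }D<1.\label{eq:Ddelta}
\end{gather}
For a function $u$ on $\V$ or $\X$, we write $[u]_\beta$ for its $\beta$-H\"older constant with respect to $D$, and $|u|_\beta=\|u\|_\infty+[u]_\beta$ for its norm in $\Hol$.

\section{Contraction and its consequences}

\begin{miniabstract}
This section gathers what we need about products of random matrices. The estimates are essentially known, and we deduce them from the simplicity of the first Lyapunov exponent.
\end{miniabstract}

\subsection{Preliminaries}

\begin{theorem}[Furstenberg, Guivarc'h--Raugi; see {\cite[Part A, Chapter III]{BL85}}]\label{thm:classical}
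There is a unique stationary probability measure $\bar\nu$ on $\Proj$, and $\lambda_\rho=\iint\sigma\di\rho\di\bar\nu>0$. Moreover $\frac1n\E\,\sigma(S_n,x)\to\lambda_\rho$ uniformly in $x\neq0$, and $\lim\frac1n\E\ln\|\wedge^2S_n\|<2\lambda_\rho$.
\end{theorem}

It makes no difference whether the hypotheses are put on the group or on the semigroup generated by the support~\cite{GM89}. They also hold for the law of the transpose $g_1^{\mathsf T}$. Set
\[
J(g,x)=\frac{\|\wedge^2g\|\,\|x\|^2}{\|gx\|^2},\qquad M(g,x)=\frac{\|g\|\,\|x\|}{\|gx\|}\geqslant1 .
\]

\begin{lemma}[Le Page~\cite{LeP82}]\label{lem:contraction}
For $\gamma$ small enough, $\E\,\ell(g_1)^\gamma$ is finite and there is $c>0$ such that, for all $n\geqslant0$ and $x,y\neq0$,
\begin{gather}
\E\,e^{-\gamma\sigma(S_n,x)}\ll e^{-cn},\qquad\E\,J(S_n,x)^\gamma\ll e^{-cn},\label{eq:drift}\\
\E\,\delta(S_nx,S_ny)^\gamma\ll e^{-cn}\delta(x,y)^\gamma.\label{eq:contraction}
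\end{gather}
\end{lemma}

\begin{proof}
Let $\Phi$ be $e^{-\sigma}$ or $J$. We have $|\ln\Phi(g,x)|\leqslant2\ln\ell(g)$ and $\Phi(gg',x)\leqslant\Phi(g,g'x)\Phi(g',x)$, so $a_n=\sup_x\E\,\Phi(S_n,x)^\gamma$ is finite and submultiplicative. By Theorem~\ref{thm:classical}, there is $m$ with $\sup_x\E\ln\Phi(S_m,x)\leqslant-1$. The inequality $e^z\leqslant1+z+z^2e^{|z|}$ shows that $a_m\leqslant1-\gamma/2$ for small $\gamma$, which proves~\eqref{eq:drift}. Then~\eqref{eq:contraction} follows from $\delta(gx,gy)\leqslant\sqrt{J(g,x)J(g,y)}\,\delta(x,y)$ and the Cauchy--Schwarz inequality.
\end{proof}

The next two lemmas are finite-time forms of Guivarc'h's regularity theorem~\cite{Gui90}.

\begin{lemma}\label{lem:distortion}
For $x\neq0$, put $Z_0=1$ and $Z_k=\ell(g_k)J(S_{k-1},x)$. Then
\[
M(S_n,x)\leqslant Z_0+\dots+Z_n\qquad\text{and}\qquad\E Z_k^\gamma\ll e^{-ck}.
\]
In particular $\E\,M(S_n,x)^\gamma\ll1$.
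\end{lemma}

\begin{proof}
Let $\|x\|=\|y\|=1$ and write $S_{n-1}y=rS_{n-1}x+z$ with $z\perp S_{n-1}x$. Then $|r|\leqslant M(S_{n-1},x)$ and $\|z\|\leqslant J(S_{n-1},x)\|S_{n-1}x\|$. Applying $g_n$ gives $\|S_ny\|/\|S_nx\|\leqslant M(S_{n-1},x)+Z_n$. Take the supremum over $y$ and use induction. The moment bounds follow from~\eqref{eq:drift}, independence and the subadditivity of $s\mapsto s^\gamma$.
\end{proof}

By~\eqref{eq:D}, for $v=(x,a)$, any $w\in\V$ and any H\"older function $u$ on $\V$, we obtain
\begin{equation}\label{eq:equi}
D(S_nv,S_nw)\ll M(S_n,x)\,D(v,w),\qquad\text{and so}\qquad[P^nu]_\gamma\ll[u]_\gamma .
\end{equation}
By Jensen's inequality, after halving $c$, all these estimates also hold with $\beta$ in place of $\gamma$.

\begin{lemma}\label{lem:regular}
For $x,y\neq0$ and $r>0$, we have $\Pb(\delta(S_nx,y)\leqslant r)\ll r^\gamma+e^{-cn}r^{-\gamma}$.
\end{lemma}

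\begin{proof}
Let $(e_i)$ be an orthonormal basis and $z$ a unit vector orthogonal to $y$. Then
\[
\|S_n^{\mathsf T}z\|\leqslant\sum_i|\langle z,S_ne_i\rangle|\leqslant\|S_n\|\sum_i\delta(S_ne_i,y).
\]
So if $\delta(S_nx,y)\leqslant r$, either $\delta(S_ne_i,S_nx)>r$ for some $i$, or $M(S_n^{\mathsf T},z)\geqslant1/(2dr)$. Apply Markov's inequality with~\eqref{eq:contraction} in the first case, and with Lemma~\ref{lem:distortion} for the transposed law in the second.
\end{proof}

\subsection{The walk on the sphere}

Only the case $\theta=0$ of the following lemma is used for Theorem~\ref{thm:main}.

\begin{lemma}\label{lem:DF}
For $h\in\Hol(\X)$ and $\theta\in\R$, we have $|P(i\theta)^nh|_\beta\ll e^{-cn}[h]_\beta+(1+|\theta|)\|h\|_\infty$.
\end{lemma}

\begin{proof}
Let $u(\xi,t)=e^{-i\theta t}h(\xi)$, so that $P(i\theta)^nh=P^nu(\cdot,0)$. We have
\[
|u(v)-u(w)|\leqslant2[h]_\beta\,\delta(v,w)^\beta+(2+|\theta|)\|h\|_\infty D(v,w)^\beta ,
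\]
trivially if $D(v,w)=1$ and by~\eqref{eq:Ddelta} otherwise. Apply this to $S_n(\xi,0)$ and $S_n(\eta,0)$, and take expectations using~\eqref{eq:contraction} and~\eqref{eq:equi}.
\end{proof}

\begin{theorem}[Ionescu Tulcea--Marinescu~\cite{ITM50}]\label{thm:ITM}
Let $T$ be a bounded operator on $\Hol(\X)$ such that $\|Th\|_\infty\leqslant\|h\|_\infty$ and $|T^mh|_\beta\leqslant\frac12|h|_\beta+C\|h\|_\infty$ for some $m,C$ and all $h$. Then $T^n=\sum_j\zeta_j^nE_j+T_0^n$ for $n\geqslant1$, where the sum is finite, $|\zeta_j|=1$, the $E_j$ are bounded projections and $T_0$ has spectral radius less than $1$.
\end{theorem}

\begin{lemma}\label{lem:cesaro}
The measures $\nu_\xi$ exist and are stationary. The operator $Nh(\xi)=\int h\di\nu_\xi$ is bounded on $\Hol(\X)$, it satisfies $PN=NP=N^2=N$, and
\[
\Big\|\frac1m\sum_{j<m}P^jh-Nh\Big\|_\infty\ll\frac{|h|_\beta}m .
\]
\end{lemma}

\begin{proof}
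By Lemma~\ref{lem:DF} and Theorem~\ref{thm:ITM}, the Ces\`aro means of $P$ converge in operator norm at speed $1/m$. The rest follows since H\"older functions are dense in $\mathcal C^0(\X)$.
\end{proof}

\begin{lemma}\label{lem:mean}
Every stationary probability measure $\nu$ on $\X$ projects to $\bar\nu\otimes\nu_\A$ on $\Proj\times\A$. If $H$ is a real continuous function on $\X$ with $PH=H$, and $q$ is a function on $\A$ with zero sum, then
\[
\iint\sigma(g,\eta)\,(H+q)(g\cdot\eta)\di\rho(g)\di\nu(\eta)=\lambda_\rho\int H\di\nu .
\]
\end{lemma}

\begin{proof}
The projection of $\nu$ and the measure $\bar\nu\otimes\nu_\A$ are stationary, and by irreducibility both have marginal $\nu_\A$. Couple them so that the coordinates in $\A$ agree and apply $S_n$ to both points: \eqref{eq:contraction} shows that they are equal. This gives the formula when $H$ is constant, so we may assume that $q=0$ and $H>0$. Expanding the square yields
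\begin{equation}\label{eq:invariant}
\iint|H(g\cdot\eta)-H(\eta)|^2\di\rho(g)\di\nu(\eta)=\int\big(P(H^2)-H^2\big)\di\nu=0 .
\end{equation}
So we may replace $H(g\cdot\eta)$ by $H(\eta)$, and the measure $H\nu$ is stationary. It remains to apply the constant case to $H\nu/\int H\di\nu$.
\end{proof}

\section{Coupling along rays}\label{sec:coupling}

\begin{miniabstract}
The goal here is Proposition~\ref{prop:flat}: after polynomially many steps, a H\"older function becomes almost invariant under dilations.
\end{miniabstract}

\subsection{Construction of the coupling}

Fix an integer $K\geqslant3+12/\gamma$.

\begin{lemma}\label{lem:coupling}
For all large $n$ and all $v\in\V$, there are random points $Y,W$ of $\V$, each distributed as $S_{2n}v$, and a real random variable $\tau$, such that
\[
D(W,e^\tau Y)\leqslant2e^{-\sqrt n},\qquad|\tau|\leqslant1/n,\qquad\E\tau=0,\qquad\E\tau^2\geqslant n^{-K}.
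\]
\end{lemma}

\begin{proof}
After a dilation, $v=(x,a)$ with $\|x\|=1$. Let $S,U,U'$ be independent copies of $S_n$, and put
\[
Y=SUv=(\xi,t),\qquad Y'=SU'v=(\xi',t'),\qquad\mathcal E=\left\{|t'-t|\leqslant\tfrac1n,\ D(\xi,\xi')\leqslant2e^{-\sqrt n}\right\}.
\]
Set $(W,\tau)=(Y',t'-t)$ on $\mathcal E$, and $(W,\tau)=(Y,0)$ outside $\mathcal E$. Exchanging $U$ and $U'$ preserves $\mathcal E$ and exchanges $Y$ and $Y'$. Hence $W$ has the law of $Y$ and $\E\tau=0$. Only the lower bound on $\E\tau^2$ remains to be proved.

\smallskip
\emph{The event $\mathcal E$ is not too rare.} Since $\E|t|\ll n$, there is a constant $B$ with $\Pb(|t|\leqslant Bn)\geqslant1/2$. Partition $\X\times[-Bn,Bn]$ into $m\ll n^2$ cells $C_j$, each the product of a set of diameter less than $1$ and an interval of length at most $1/n$. Given $S$, the points $Y$ and $Y'$ are independent and have the same law. So they fall in the same cell with probability
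\[
\E\sum_j\Pb(Y\in C_j\mid S)^2\geqslant\sum_j\Pb(Y\in C_j)^2\geqslant\frac1{4m}.
\]
By~\eqref{eq:contraction} applied to $S$, we have $\Pb(\delta(\xi,\xi')>e^{-\sqrt n})\ll e^{\gamma\sqrt n-cn}$. With~\eqref{eq:Ddelta}, this gives $\Pb(\mathcal E)\gg n^{-2}$ for large $n$.

\smallskip
\emph{The points $Y$ and $Y'$ are rarely very close.} Put $r=n^{-3/\gamma}$, $y=Ux$ and $y'=U'x$. By Lemma~\ref{lem:regular}, $\Pb(\delta(y,y')\leqslant r)\ll n^{-3}$. Suppose that $\delta(y,y')>r$ and $D(Y,Y')\leqslant r^2$. Then $\|y-y'\|>r\|y\|$, while $\|S(y-y')\|\ll r^2\|S\|\|y\|$ by~\eqref{eq:D}. Hence $M(S,y-y')\gg1/r$. As $S$ is independent of $(y,y')$, Lemma~\ref{lem:distortion} shows that this has probability $O(r^\gamma)$. Altogether, $\Pb(D(Y,Y')\leqslant r^2)\ll n^{-3}$.

\smallskip
So, for large $n$, with probability $\gg n^{-2}$ the event $\mathcal E$ occurs and $D(Y,Y')>r^2$. In that case $|\tau|\geqslant r^2-2e^{-\sqrt n}\geqslant r^2/2$. Thus $\E\tau^2\gg n^{-2-12/\gamma}\geqslant n^{1-K}$.
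\end{proof}

\subsection{A maximum principle}

\begin{proposition}\label{prop:flat}
Let $T_n=2n^{K+4}$. For all large $n$, and all $u\in\Hol(\V)$, $v\in\V$ and $s\in\R$,
\[
|P^{T_n}u(e^sv)-P^{T_n}u(v)|\ll(1+|s|)\,n^{-\beta}\,[u]_\beta .
\]
\end{proposition}

\begin{proof}
By~\eqref{eq:equi}, we may normalize $u$ so that $[P^ju]_\beta\leqslant1$ for all $j$. Put
\[
u_k=P^{2nk}u,\qquad\Omega_k(s)=\sup_{v\in\V}|u_k(e^sv)-u_k(v)| .
\]
The function $\Omega_k$ is even, continuous and at most $\min(1,|s|^\beta)$. With the coupling of Lemma~\ref{lem:coupling} at $v$,
\begin{equation}\label{eq:step}
|u_{k+1}(e^sv)-u_{k+1}(v)|=\big|\E[u_k(e^sW)-u_k(Y)]\big|\leqslant\E\,\Omega_k(s+\tau)+2e^{-\beta\sqrt n}.
\end{equation}
We compare $\Omega_k$ with the parabola $b(s)=1-(1-s/n)^2$, for which
\[
\E\,b(s+\tau)=b(s)-n^{-2}\,\E\tau^2\leqslant b(s)-n^{-K-2}.
\]
Let $m_k=\max_{[0,n]}(\Omega_k-b)$. If $1/n\leqslant s\leqslant n-1/n$, then $s+\tau\in[0,n]$, and~\eqref{eq:step} gives, for large~$n$,
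\[
\Omega_{k+1}(s)-b(s)\leqslant m_k-n^{-K-2}+2e^{-\beta\sqrt n}\leqslant m_k-n^{-K-3}.
\]
On $[0,1/n]$ we have $\Omega_{k+1}-b\leqslant n^{-\beta}$, and on $[n-1/n,n]$ we have $\Omega_{k+1}-b\leqslant1-b\leqslant n^{-4}$. Therefore
\[
m_{k+1}\leqslant\max\left(n^{-\beta},\ m_k-n^{-K-3}\right).
\]
Since $m_0\leqslant1$, we get $m_k\leqslant n^{-\beta}$ for $k=n^{K+3}$. For this $k$, we conclude that $\Omega_k(s)\leqslant n^{-\beta}+2|s|/n$ when $|s|\leqslant n$. The same bound is trivial when $|s|>n$.
\end{proof}

\section{The renewal theorem}\label{sec:renewal}

\begin{miniabstract}
We check that $Gf$ is bounded and H\"older on $\V$. Proposition~\ref{prop:flat} then applies to it, and one integration identifies its behaviour at the origin.
\end{miniabstract}

In this section $f$ is as in Theorem~\ref{thm:main}, real, with $\|f\|_\gamma\leqslant1$, and $f_0=f(0,\cdot)$. Let $y$ tend to infinity or to $0$ in the definition of $\|f\|_\gamma$, and use~\eqref{eq:D}. This gives, on $\V$,
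\begin{equation}\label{eq:f}
|f|\leqslant\min(1,e^{-\gamma t}),\qquad|f-f_0|\leqslant e^{\gamma t},\qquad|f|_\gamma\ll1 .
\end{equation}
By~\eqref{eq:drift}, the series $Gf$ converges and $|Gf|\ll e^{-\gamma t}$. As $f_0$ has zero sum and the walk on $\A$ is irreducible and aperiodic, $P^nf_0$ tends to $0$ exponentially fast. So $\|q\|_\infty\ll1$, $q-Pq=f_0$ and $Nf_0=0$. Finally, with $\ell_0=\E\,\ell(g_1)^\gamma$,
\begin{equation}\label{eq:weight}
P(e^{\pm\gamma t})\leqslant\ell_0\,e^{\pm\gamma t}.
\end{equation}

\subsection{H\"older continuity}

\begin{proposition}\label{prop:holder}
We have $|Gf|_\beta\ll1$ and $|\Pi_0f|_\beta\ll1$ on $\V$.
\end{proposition}

\begin{proof}
A walk started in a slab $\X\times[j,j+1]$ is in that slab at time $n$ with probability $O(e^{-cn})$, by~\eqref{eq:drift}. By the Markov property at the first visit, the expected time spent in a slab is $O(1)$ from any starting point. Summing over $j$, we get $G\psi\ll1$ for $\psi(\xi,t)=e^{-\beta|t|}$.

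To remove the value of $f$ at the origin, put $F=q\min(1,e^{-\gamma t})$ and
\[
\varphi=f-F+PF=(f-f_0)-(F-q)+P(F-q).
\]
Since $P^nF\to0$, we have $Gf=F+G\varphi$. By~\eqref{eq:f} and~\eqref{eq:weight}, the two expressions for $\varphi$ give $|\varphi|\ll e^{-\gamma|t|}=\psi^2$, so $G\varphi$ is bounded. Also $[\varphi]_\gamma\ll1$ by~\eqref{eq:equi}. The geometric mean of these two bounds gives
\[
|\varphi(v)-\varphi(w)|\ll D(v,w)^\beta\,(\psi(v)+\psi(w)).
\]
Apply this to $S_nv$ and $S_nw$, and use~\eqref{eq:equi} and Lemma~\ref{lem:distortion}. As $Z_k$ depends only on $g_1,\dots,g_k$, the Markov property at time $k$ yields
\[
\frac{|G\varphi(v)-G\varphi(w)|}{D(v,w)^\beta}\ll\sum_{k\geqslant0}\E\Big[Z_k^\beta\sum_{n\geqslant k}\big(\psi(S_nv)+\psi(S_nw)\big)\Big]\leqslant2\|G\psi\|_\infty\sum_{k\geqslant0}\E Z_k^\beta\ll1 .
\]
This proves the first bound.

For the second, let $h_s=f(\cdot,s)-\un_{s<0}f_0$, a function on $\X$. By~\eqref{eq:f}, $\|h_s\|_\infty\leqslant e^{-\gamma|s|}$ and $[h_s]_\gamma\ll1$, so $|h_s|_\beta\ll e^{-\beta|s|}$. Now $\Pi_0f(\cdot,t)=\int_t^\infty Nh_s\di s$, and $N$ is bounded on $\Hol(\X)$.
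\end{proof}

\subsection{The rate of convergence}

\begin{proposition}\label{prop:rate}
With $\kappa=\beta/(4K+16)$, we have $|R(\xi,t)-\un_{t<0}\,q(\xi)|\ll(1+|t|)^{-\kappa}$ on $\V$.
\end{proposition}

\begin{proof}
Both $Gf$ and $\Pi_0f$ are $O(\min(1,e^{-\gamma t}))$, so we only need to consider $t<0$ with $|t|$ large. Fix such a $t$, and put
\[
u=Gf-q,\qquad h=u(\cdot,t),\qquad n=\lfloor|t|^{1/(2K+8)}\rfloor .
\]
Then $|u|_\beta\ll1$, $u-Pu=f-f_0$ and $T_n\leqslant2\sqrt{|t|}$.

\smallskip
\emph{Step 1: $u$ varies slowly along rays.} At heights below $t/2$, \eqref{eq:f} and~\eqref{eq:weight} give
\[
|u-P^{T_n}u|\leqslant\sum_{j<T_n}P^j|f-f_0|\leqslant T_n\,\ell_0^{T_n}e^{\gamma t/2}\ll n^{-\beta}.
\]
So Proposition~\ref{prop:flat} shows that, for all $\eta\in\X$ and $|s|\leqslant|t|/2$,
\begin{equation}\label{eq:slow}
|u(\eta,t+s)-h(\eta)|\ll(1+|s|)\,n^{-\beta}.
\end{equation}
As $u$ is bounded, this holds for all $s\in\R$.

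\smallskip
\emph{Step 2: $h$ is close to an invariant function.} By~\eqref{eq:slow} with $s=\sigma(g_1,\xi)$, we have $Pu(\xi,t)=Ph(\xi)+O(n^{-\beta})$. Since $|u-Pu|\leqslant e^{\gamma t}$, it follows that $\|h-Ph\|_\infty\ll n^{-\beta}$, and then that $\|h-P^jh\|_\infty\ll jn^{-\beta}$. Lemma~\ref{lem:cesaro} with $m=\lceil n^{\beta/2}\rceil$ gives
\begin{equation}\label{eq:almost}
\|h-Nh\|_\infty\ll mn^{-\beta}+1/m\ll n^{-\beta/2}.
\end{equation}

\smallskip
\emph{Step 3: integration.} Integrate $f=Gf-PGf$ over $\X\times[t,\infty)$ against $\nu_\xi\otimes\mathrm ds$. By stationarity of $\nu_\xi$,
\begin{align*}
\Pi_0f(\xi,t)&=\iint\int_t^\infty\big[Gf(g\cdot\eta,s)-Gf(g\cdot\eta,s+\sigma(g,\eta))\big]\di s\di\rho(g)\di\nu_\xi(\eta)\\
&=\iint\int_0^{\sigma(g,\eta)}Gf(g\cdot\eta,t+s)\di s\di\rho(g)\di\nu_\xi(\eta).
\end{align*}
Fubini's theorem applies because $|Gf(\cdot,s)|\ll\min(1,e^{-\gamma s})$ and $\sigma$ is integrable. By~\eqref{eq:slow} and~\eqref{eq:almost}, the last integrand is $(Nh+q)(g\cdot\eta)+O((1+|s|)n^{-\beta/2})$. Since $\E(\ln\ell(g_1))^2$ is finite, Lemma~\ref{lem:mean} gives
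\[
\Pi_0f(\xi,t)=\lambda_\rho\int Nh\di\nu_\xi+O(n^{-\beta/2}).
\]
Finally $\int Nh\di\nu_\xi=N^2h(\xi)=Nh(\xi)$, which is $Gf(\xi,t)-q(\xi)+O(n^{-\beta/2})$ by~\eqref{eq:almost}. As $n^{-\beta/2}\ll|t|^{-\kappa}$, the proof is complete.
\end{proof}

\appendix
\section{Comparison with the original statement}\label{app}

\begin{miniabstract}
We justify Remark~\ref{rem:corrections}. Nothing here is used in the proofs above.
\end{miniabstract}

\subsection{Pairs of points near zero and infinity}

For a unit vector $x$ and $t\to+\infty$, we have $\omega_0(e^{-t}x,e^tx)=2t/(1+t)^2\to0$. On the other hand $R(e^{-t}x,a)-R(e^tx,a)\to q(a)$, by~\eqref{eq:limit} and because $R$ vanishes at infinity. So~\eqref{eq:modulus} can hold without its term in $q$ only if $q=0$. Since $q-Pq=f(0,\cdot)$, this means that $f(0,\cdot)=0$.

\subsection{The product formula for the main term}

By~\cite{GL16}, the sphere carries one or two ergodic stationary probability measures $\nu_i$, and its continuous $P$-invariant functions have a basis $(p_i)$ with $\int p_i\di\nu_j=\un_{i=j}$. The operator written in the introduction of~\cite{Boy16}, which we call $\Pi_0'$, is obtained by replacing $\nu_{(\bar x,a)}$ with $\sum_ip_i(\bar x)\,\nu_i\otimes\nu_\A$ in~\eqref{eq:Pi}.

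\begin{proposition}\label{prop:product}
If every continuous $P$-invariant function on $\X$ is independent of $a\in\A$, then $\Pi_0'=\Pi_0$. Otherwise, there is a compactly supported Lipschitz function $f$, vanishing near the origin, for which~\eqref{eq:limit} fails with $\Pi_0'$ in place of $\Pi_0$.
\end{proposition}

\begin{proof}
In the first case $Nh=\sum_ic_ip_i$ for each H\"older function $h$. Integrating against the stationary measure $\nu_i\otimes\nu_\A$ gives $c_i=\int h\di(\nu_i\otimes\nu_\A)$, so $\Pi_0'=\Pi_0$.

In the second case, let $H$ be an invariant function that depends on $a$. As $\|Nh-H\|_\infty\leqslant\|h-H\|_\infty$, there is a Lipschitz $h$ such that $Nh$ depends on $a$. Take $f(\xi,t)=h(\xi)\chi(t)$, with $\chi$ smooth, compactly supported and of integral $1$. Near the origin $\Pi_0f=Nh$, so $Gf(\cdot,t)\to Nh/\lambda_\rho$ as $t\to-\infty$, by Theorem~\ref{thm:main}. But $q=0$ and $\Pi_0'f$ does not depend on $a$.
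\end{proof}

\begin{example}
The second case does occur. Let $g=\left(\begin{smallmatrix}1&3\\0&1\end{smallmatrix}\right)$, let $\rho$ be uniform on $\{\pm g,\pm g^{\mathsf T}\}$, and let $\A=\{\pm e_1\}\subset(\Z/3\Z)^2$. The group $\Gamma_\rho$ is strongly irreducible and proximal. The walk on $\A$ multiplies by independent uniform signs, so it is irreducible and aperiodic. Let $\Sb^1_+$ be the arc of unit vectors with nonnegative coordinates. The two sets
\[
(\Sb^1_+\times\{a\})\cup\big((-\Sb^1_+)\times\{-a\}\big),\qquad a\in\A,
\]
are closed, disjoint and stable under the walk. So $\nu_{(x,e_1)}\neq\nu_{(x,-e_1)}$ for $x\in\Sb^1_+$, and some invariant function $Nh$ depends on $a$.
\end{example}

\end{document}
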